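# Sharp gap theorems for Killing and twistor spinors in every signature

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every dimension n ≥ 4 and every signature, we determine the largest number of Killing spinors on a manifold that does not have constant curvature. We also determine the largest number of twistor spinors on a manifold that is not conformally flat. All maxima are attained by metrics that are nowhere locally homogeneous. They are therefore also the optimal thresholds in the homogeneity theorem of Alekseevsky and Cortés.

## 1. Introduction

Let (M,g) be a connected pseudo-Riemannian spin manifold of dimension n ≥ 4, with p positive and q negative directions. Completeness is not assumed. The *index* of g is r = min(p,q). Let S be the complex spinor bundle, of rank $N=2^{\lfloor n/2\rfloor}$, with Clifford relation $v\cdot v=-g(v,v)$.

Let $k_\lambda$ be the dimension of the space of *Killing spinors*, the solutions of $\nabla_Z\psi=\lambda Z\psi$. The number λ is real or imaginary, since a nonzero solution forces scal = 4n(n−1)λ². Let τ be the dimension of the space of *twistor spinors* (conformal Killing spinors), those ψ with $\nabla_Z\psi=Z\varphi$ for some spinor field φ. One always has $k_\lambda\le N$ and τ ≤ 2N.

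We call M *(conformally) locally homogeneous* if germs of (conformal) Killing fields span every tangent space.

### Previous results

Alekseevsky and Cortés [AC, Theorem 3] proved the following for real spinors.

- M is locally homogeneous if $k_\lambda>\frac34N$, unless n ≡ 1 and p−q ≡ 3 (mod 4).
- M is locally homogeneous if $k_\lambda+k_{-\lambda}>\frac32N$, unless n ≡ p−q ≡ 3 (mod 4).
- M is conformally locally homogeneous near any point at which more than ¾N twistor spinors are independent.

For definite metrics they lowered ¾N and (3/2)N to N/2 and N. They also showed that $k_0>\frac34N$ implies flatness. For real λ ≠ 0 they obtained constant curvature from $k_\lambda>\frac38N$ for Riemannian metrics, and from $k_\lambda>\frac12N$ when the cone over M is Lorentzian [AC, Theorems 8 and 10]; see also [Ca].

Figueroa-O'Farrill and Hustler [FH] lowered the homogeneity threshold to one half for Lorentzian supergravity backgrounds. Their argument uses causality of the Dirac current and does not apply in general signature. Lischewski [Li] proved, in every signature, that τ > (3/2)N implies conformal flatness. Complete Riemannian manifolds with Killing spinors were classified by Bär [Bä] and Baum [Ba1].

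Sharp gap theorems are known for two related equations: almost Einstein scales (Gregorovič and Šilhan [GS]) and Riemannian generalised Killing spinors (Forster and Lawn [FL]).

### Results

For λ ≠ 0 put

$$\rho=\min(p+1,q)\ \text{ if }\lambda^2>0,\qquad \rho=\min(p,q+1)\ \text{ if }\lambda^2<0 .$$

This is the index of the relevant cone over M.

**Theorem A.** Let λ ≠ 0, and suppose that g does not have constant curvature 4λ². Then $k_\lambda$ is at most the following number.

| | ρ = 0 | ρ = 1 | ρ = 2 | ρ ≥ 3 |
|---|---|---|---|---|
| n = 6 or n ≥ 8 | N/4 | N/4 | N/4 | N/2 |
| n = 7 (N = 8) | 3 | 2 | 2 | 4 |
| n = 5 (N = 4) | 1 | 2 | 1 | 3 |
| n = 4 (N = 4) | 0 | 0 | 1 | does not occur |

Moreover, $k_\lambda+k_{-\lambda}\le N$ if ρ ≥ 3, and $k_\lambda+k_{-\lambda}\le N/2$ if ρ ≤ 2. The sum is 0 if n = 4 and ρ ≤ 1.

**Theorem B.**

1. If g is not conformally flat, then τ ≤ N. If also r ≤ 1, then τ ≤ N/2.
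2. Put c = ¾ if r ≥ 2 and c = ½ if r ≤ 1. If more than cN twistor spinors are independent at a point, then g is conformally flat near that point. If $k_0>cN$, then g is flat.

**Theorem C.** For every n ≥ 4, every signature and every real or imaginary λ ≠ 0, each bound in Theorem A is attained by a manifold with no locally homogeneous nonempty open subset. Each bound in Theorem B is attained by a manifold with no conformally locally homogeneous nonempty open subset.

These theorems improve [AC, Theorem 3] in three ways.

- The conclusion becomes constant curvature or conformal flatness.
- The excluded congruence classes disappear.
- The thresholds become optimal, even for the weaker conclusion of local homogeneity.

For example, let λ ≠ 0 and n ≥ 6. The threshold ¾N drops to N/2 in every signature, and to N/4 in Lorentzian signature. The threshold (3/2)N for $k_\lambda+k_{-\lambda}$, and Lischewski's threshold (3/2)N for τ, both drop to N, and to N/2 in Lorentzian signature.

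The main new content is Theorem A for indefinite cones, Theorem B(1) for indefinite metrics, and their sharpness. The column ρ = 0 uses the method of [Bä, AC], and Theorem B(2) is elementary. We include both to make the answer complete. The bound N/4 for parallel spinors of definite metrics stated in [AC, Theorem 4(ii)] must be replaced by N/2: a non-flat hyperkähler 4-manifold has $k_0=2$ and N = 4.

**Real spinors.** The complexified real spinor bundle is a sum of copies of S. For odd n, Clifford multiplication may have either sign on each copy. Hence all our upper bounds, read as fractions of the rank, also hold for real spinors. The equation $\nabla_Zs=\lambda ZIs$ of [AC, Theorem 3(iii)] is the complex Killing equation with Killing number iλ, so it is covered as well. Sharpness is asserted for complex spinors.

**Method.** A single curvature tensor can annihilate three quarters of all spinors, so the pointwise integrability condition does not suffice. On a cone, however, the curvature annihilates the Euler field, and parallel transport moves that field through an open set of vectors. We extend this condition algebraically to null vectors and then differentiate it along the null cone.

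## 2. Linear algebra

Let E be a real vector space of dimension m ≥ 3 with a nondegenerate scalar product. Let Δ = Δ(E) be an irreducible complex Clifford module. A *spin module* Σ of E means Δ or, for even m, one of the half-spin modules Δ^±.

We identify Λ²E with so(E) by $(a\wedge b)(z)=\langle a,z\rangle b-\langle b,z\rangle a$. The bivector a∧b acts on Δ as ¼(ab−ba). As operators on Δ,

$$[\omega,z]=\omega(z)\qquad(\omega\in\mathfrak{so}(E),\ z\in E).\tag{1}$$

For a set A of vectors or bivectors, let $\Sigma^A$ be its joint kernel in Σ, and put

$$\nu_\Sigma(A)=\dim\Sigma^A/\dim\Sigma .$$

For an algebraic curvature tensor R, we write $\Sigma^R$ and $\nu_\Sigma(R)$ when A is the set of its values R(u,v).

We repeatedly use the following *balance principle*. Suppose m is even and some non-null vector commutes or anticommutes with each element of A. That vector interchanges $(\Delta^+)^A$ and $(\Delta^-)^A$, so $\nu_{\Delta^\pm}(A)=\nu_\Delta(A)$.

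**Lemma 1.** Let I ⊂ E be a subspace and let 0 ≠ ω ∈ so(E).

(a) If I is not totally null, then $\Sigma^I=0$. If I is totally null of dimension j, then $\nu_\Delta(I)=2^{-j}$, and the same holds for every Σ when 2j < m.

(b) $\nu_\Delta(\omega)\le\frac34$. If im ω is not totally null, then $\nu_\Delta(\omega)\le\frac12$.

(c) If m ≥ 5 and im ω is totally null, then $\nu_\Sigma(\omega)\le\frac34$ for every Σ.

*Proof.* (a) Non-null vectors act invertibly. If I is totally null, split off j hyperbolic planes and write $\Delta=\Lambda(I_{\mathbb C})\otimes\Delta'$, with I acting by exterior multiplication. The joint kernel is the part of top degree. If 2j < m, then $I^\perp$ contains a non-null vector and balance applies.

(b) By (1), the rank of ω on Δ is at least half the rank of ω(z) on Δ. A nonzero vector has rank at least ½ dim Δ, and a non-null vector has full rank.

(c) Write $\omega=a_1\wedge a_2+a_3\wedge a_4+\cdots$ in a basis of im ω. For t > 0, the identity component of SO(E) contains an element fixing $a_1,a_2$ and multiplying the other $a_i$ by t. So $a_1\wedge a_2$ is a limit of conjugates of ω. Semicontinuity gives $\nu_\Sigma(\omega)\le\nu_\Sigma(a_1\wedge a_2)$. Since m ≥ 5, some non-null vector is orthogonal to $a_1$ and $a_2$. Now use balance and (b). ∎

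The definite case of the next lemma is essentially contained in [FL]. We give a short direct proof.

**Lemma 2.** Let E have index at most 1, and let R ≠ 0 be an algebraic curvature tensor on E. Then $\nu_\Sigma(R)\le\frac12$, unless E is definite of dimension 4 and Σ is a half-spin module.

*Proof.* The image of a nonzero bivector has dimension at least 2, so it is not totally null. Lemma 1(b) therefore settles the case Σ = Δ.

Let m be even, let Σ = Δ^±, and suppose $\nu_\Sigma(R)>\frac12$. Let 𝔨 ⊂ so(E) be the annihilator of $\Sigma^R$. It is a Lie algebra containing the values of R. By balance and Lemma 1(b), the kernel in E of a nonzero ω ∈ 𝔨 contains no non-null vector. This kernel has even dimension, and E has index at most 1. Hence every nonzero ω ∈ 𝔨 is invertible on E.

Suppose E has index 1. Its Gram determinant is negative, so det ω < 0. Thus ω has real eigenvalues ±b ≠ 0. Corresponding eigenvectors span a hyperbolic plane, whose orthogonal complement is definite and invariant. All eigenvalues of ω on spinors then have real part ±b/2. This contradicts $\Sigma^R\ne0$.

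Suppose E is definite and m ≥ 6. Commuting skew endomorphisms are simultaneously block diagonal. If two of them are independent, some nonzero combination of them has a kernel. So the compact Lie algebra 𝔨 has rank one, and dim 𝔨 ≤ 3.

Fix u ≠ 0. The space F = {v : R(u,v) = 0} has dimension at least m−3. For v,w ∈ F, the Bianchi identity gives R(v,w)u = 0, and hence R(v,w) = 0. By pair symmetry, F is isotropic for every value of R, viewed as a 2-form. A nonzero value is nondegenerate, so m−3 ≤ m/2 and m = 6.

For m = 6, a nonzero element of so(6) ≅ su(4) acts on Σ = ℂ⁴ as a nonzero traceless diagonalisable operator. It has rank at least 2, which is again a contradiction. ∎

## 3. Proof of Theorem B

Let W be the Weyl tensor. We use the standard integrability conditions for a twistor spinor $\nabla_Z\psi=Z\varphi$; see [BFGK] and [Ba2, §3].

- The pair (ψ,φ) is parallel for a connection on S⊕S, so it is determined by its value at one point.
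- W(u,v)ψ = 0.
- W(u,v)φ is a constant multiple of C(u,v)ψ, where C is the vector-valued Cotton tensor.

Fix x with $W_x\ne0$. Let $I\subset T_xM$ be the span of all vectors W(u,v)(z), so that dim I ≥ 2. The value ψ(x) of every twistor spinor lies in $S_x^W$.

Suppose ψ(x) = 0. Then W(u,v)φ = 0 at x. Differentiating W(u,v)ψ = 0 in the direction z gives W(u,v)·z·φ = 0 at x. By (1), $\varphi(x)\in S_x^I$. Therefore

$$\tau\le\dim S_x^W+\dim S_x^I .$$

By Lemma 1, the right side is at most ¾N + ¼N. If r ≤ 1, it is at most ½N + 0. This proves part 1.

For part 2, independence at a point persists nearby, and Lemma 1(b) forces W = 0 there. For parallel spinors, apply the same lemma to the Riemann tensor at every point. ∎

## 4. The main estimate

**Proposition 3.** Let T be a real quadratic space of dimension d ≥ 5 and index ρ ≥ 1. Let 𝔥 ⊂ so(T) be a subspace with the following property.

> (∗) For every X in some nonempty open subset of T, there is a nonzero algebraic curvature tensor R with values in 𝔥 such that R(·,·)X = 0.

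Let Σ be a spin module of T. Then

$$\nu_\Sigma(\mathfrak h)\le\tfrac14\quad(\rho\le2),\qquad \nu_\Sigma(\mathfrak h)\le\tfrac12\quad(\rho\ge3),$$

unless d = 6 and Σ is a half-spin module. In that case the bounds are ½, ¼, ¾ for ρ = 1, 2, 3 respectively. If d = 5 and ρ = 1, then $\Sigma^{\mathfrak h}=0$.

*Proof.*

**Step 1: passage to null vectors.** Let 𝓡 be the space of algebraic curvature tensors with values in 𝔥. Define a linear map on 𝓡 by $\Phi_X(R)=R(\cdot,\cdot)X$. Failure of injectivity is a polynomial condition on X. By (∗), $\ker\Phi_X\neq0$ for every X ∈ T.

The nonzero null vectors form a smooth hypersurface 𝒞, with $T_X\mathcal C=X^\perp$. Let 𝒞₀ ⊂ 𝒞 be the nonempty open subset where the rank of $\Phi_X$ attains its maximum over 𝒞. Over 𝒞₀, the spaces $\ker\Phi_X$ form a smooth vector bundle of positive rank.

**Step 2: splitting the kernel.** Given X ∈ 𝒞, choose a null vector Y with ⟨X,Y⟩ = 1, and put $E=\{X,Y\}^\perp$. Then E has dimension d−2 and index ρ−1.

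Let $\Delta_X$ be the kernel of X on Δ(T). It equals XΔ(T), and it is an irreducible Clifford module for E. The spaces

$$\Sigma'=X\Sigma,\qquad\Sigma''=\Sigma\cap\Delta_X$$

are spin modules of E of dimension ½ dim Σ. Both equal $\Delta_X$ if Σ = Δ(T). Otherwise they are its two half-spin modules.

Put $K=\Sigma^{\mathfrak h}$, $K'=XK\subset\Sigma'$ and $K''=K\cap\Delta_X\subset\Sigma''$. Then

$$\dim K=\dim K'+\dim K''.$$

Every ω ∈ so(T) with ω(X) = 0 has the form $\omega_0+X\wedge b$, with $\omega_0\in\mathfrak{so}(E)$ and b ∈ E. It acts on $\Delta_X$ as $\omega_0$. Equation (1) gives

$$\omega_0K'=0\quad\text{for all }\omega\in\mathfrak h\text{ with }\omega(X)=0,\tag{2}$$

$$\eta(X)\,K''=0\quad\text{for all }\eta\in\mathfrak h.\tag{3}$$

We now distinguish two cases.

**Step 3: for some X ∈ 𝒞₀, some $R\in\ker\Phi_X$ restricts to a nonzero 4-tensor on $X^\perp$.** Since X is annihilated in every slot of R, the restriction $R_0$ of R to E is a nonzero algebraic curvature tensor. By (2), its values annihilate K′.

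Let z ∈ E. Choose a curve $X_t$ in 𝒞₀ through X with velocity z. By Step 1, there is a smooth curve $R_{(t)}\in\ker\Phi_{X_t}$ through R. Differentiating at t = 0 gives

$$R(u,v)z=-\dot R(u,v)X,\qquad \dot R(u,v)\in\mathfrak h .$$

By (3), the vector R(u,v)z annihilates K″. For u,v ∈ E, it differs from $R_0(u,v)z$ by a multiple of X. So K″ is annihilated by the span I ⊂ E of all vectors $R_0(u,v)z$. Here dim I ≥ 2, and we obtain

$$\nu_\Sigma(\mathfrak h)\le\tfrac12\big(\nu_{\Sigma'}(R_0)+\nu_{\Sigma''}(I)\big).\tag{4}$$

Suppose I is not totally null, as is automatic when ρ ≤ 2. The second term in (4) vanishes, so $\nu_\Sigma(\mathfrak h)\le\frac12$. If ρ ≤ 2, Lemma 2 improves this to ¼, except when d = 6, ρ = 1 and Σ is a half-spin module. If d = 5 and ρ = 1, then K = 0, because nonzero elements of so(3) are invertible on spinors.

Suppose I is totally null, so that ρ ≥ 3. Apply Lemma 1 to a nonzero value of $R_0$ and to a 2-plane in I. If Σ = Δ(T) or d ≥ 7, the right side of (4) is at most ½(¾ + ¼) = ½. If d = 6 and Σ is a half-spin module, then dim K′ ≤ 2 and dim K″ ≤ 1, which gives ¾.

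**Step 4: for every X ∈ 𝒞₀, every $R\in\ker\Phi_X$ restricts to zero on $X^\perp$.** Take such an R ≠ 0. Then R(u,v) ∈ X∧E for all u,v ∈ E. If all these values vanish, pair symmetry gives R(Y,u) ∈ X∧E for all u ∈ E, and one of those is nonzero. In either case,

$$\mathfrak h\cap(X\wedge X^\perp)\ne0\qquad\text{for all }X\in\mathcal C_0 .$$

Choose X ∈ 𝒞₀ where this intersection has minimal dimension. Near X the intersections form a smooth vector bundle. Fix 0 ≠ a ∈ E with X∧a ∈ 𝔥.

For any z ∈ E, there are smooth curves $X_t\in\mathcal C_0$ and $a_t\perp X_t$ through X and a, with $\dot X=z$ and $X_t\wedge a_t\in\mathfrak h$. Differentiation gives

$$\eta=z\wedge a+X\wedge\dot a\in\mathfrak h,\qquad\langle X,\dot a\rangle=-\langle z,a\rangle .$$

On $\Delta_X$, the first summand of η acts as ½za + ½⟨z,a⟩, and the second acts as $-\frac12\langle X,\dot a\rangle$. Hence

$$\big(\tfrac12za+\langle z,a\rangle\big)\psi=0\qquad(\psi\in K'',\ z\in E).$$

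Since dim E ≥ 3, we may take z non-null and orthogonal to a. This gives aψ = 0. Taking next z with ⟨z,a⟩ ≠ 0 gives ψ = 0. Thus K″ = 0.

For ψ ∈ K we have 0 = (X∧a)ψ = −½aXψ, so a annihilates K′. By Lemma 1(a),

$$\dim K=\dim K'\le\tfrac12\dim\Sigma'=\tfrac14\dim\Sigma .$$

If ρ = 1, then a is non-null and K = 0. All the asserted bounds hold in this case too. ∎

## 5. Proof of Theorem A

Rescale g so that 4λ² = ε ∈ {±1}. The cone

$$\hat M=(0,\infty)\times M,\qquad\hat g=\varepsilon\,ds^2+s^2g$$

has index ρ. It is flat exactly when g has constant curvature ε. The Euler field $\xi=s\partial_s$ satisfies $\hat\nabla\xi=\mathrm{id}$, and so $\hat R(\cdot,\cdot)\xi=0$.

We recall the cone correspondence [Bä, Bo, AC]. In frames $(\partial_s,s^{-1}e_i)$, the spin connection is independent of s and trivial in the s-direction. Along s = 1 it is

$$\hat\nabla_Z=\nabla_Z+\tfrac\varepsilon2\,\xi Z=\nabla_Z-\lambda\,Z*,\qquad Z*:=\tfrac{\varepsilon}{2\lambda}Z\xi .$$

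Here ∗ is a Clifford multiplication for g. It follows that:

- For even n, the space of parallel spinors on the cone has dimension $k_\lambda=k_{-\lambda}$.
- For odd n, the spaces of parallel sections of the two half-spin bundles have dimensions $k_\lambda$ and $k_{-\lambda}$.

Each of these bundles has rank N. In both cases, the parallel spinors span the fraction $(k_\lambda+k_{-\lambda})/2N$ of the full spinor bundle of the cone.

By hypothesis there is a point o with $\hat R_o\ne0$. Put $T=T_o\hat M$.

### The case ρ ≥ 1

Let 𝔥 ⊂ so(T) be the annihilator of the values at o of all parallel spinors. For small v ∈ T, parallel transport from exp(v) back to o along the radial geodesic. Since $\hat\nabla\xi=\mathrm{id}$, this carries ξ to $\xi_o+v$. It carries $\hat R$ to a nonzero algebraic curvature tensor that has values in 𝔥 and annihilates $\xi_o+v$.

Thus (∗) holds, with d = n+1. Proposition 3 for the spin modules of dimension N gives the table. Proposition 3 for Δ(T) gives the bounds on $k_\lambda+k_{-\lambda}$.

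### The case ρ = 0

Replacing g by −g if necessary, we may assume that the cone is Riemannian. We may also assume that it has a nonzero parallel spinor. It is then Ricci-flat, and hence analytic. By the local de Rham theorem, a neighbourhood of o is a product of a flat factor and j ≥ 1 simply connected non-flat irreducible factors. We count parallel spinors on this neighbourhood. Their fraction ν is the product of the fractions for the factors.

By Wang's theorem [Wa], each irreducible factor has one of the following holonomy groups and fractions.

| SU(m), m ≥ 2 | Sp(m), m ≥ 2 | G₂ | Spin(7) |
|---|---|---|---|
| $2^{1-m}$ | $(m+1)4^{-m}$ | 1/8 | 1/16 |

For SU(3), the two parallel spinors have opposite chirality.

The group SU(2) cannot occur. Indeed, the component of ξ along a factor has covariant derivative equal to the identity on that factor, so it is nonzero on a dense set. It is annihilated by the curvature of the factor. But nonzero elements of su(2) are invertible on ℝ⁴.

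Hence n ≥ 5 and $\nu\le4^{-j}$. This proves the bound on the sum, the case n = 4, and the table for even n.

For odd n we have $k_\lambda/N\le2\nu$. This is at most ¼ unless j = 1 and the holonomy is SU(3) or Sp(2). If the holonomy is SU(3), or if there is a nontrivial flat factor, the two chiralities have equally many parallel spinors, so $k_\lambda/N\le\nu\le\frac14$. The only remaining case is Sp(2) with n = 7, where $k_\lambda\le3$. ∎

## 6. Proof of Theorem C

### 6.1 Model metrics

We use three kinds of metrics h in dimension m. Put $N_m=2^{\lfloor m/2\rfloor}$.

**Type 0** is the product of the Eguchi–Hanson metric [EH], or its negative, with a flat space. The Eguchi–Hanson metric has holonomy SU(2) and two parallel spinors of the same chirality. So h has $N_m/2$ parallel spinors.

**Types 1 and 2** are the pp-waves

$$h=2\,dx\,dy+f(x,z)\,dx^2+h_0\quad\text{on }\mathbb R^2\times\mathbb R^{m-2},\qquad f_{zz}=F:=\exp(xe^z+e^{2z}).$$

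Here $h_0$ is a flat metric, and z is a nonzero linear function on $\mathbb R^{m-2}$ with gradient ζ. Put δ = ⟨ζ,ζ⟩. Type 1 has δ = ±1, and type 2 has δ = 0. Waves of these shapes, with constant F, also serve as submaximal examples in [GS].

Use the frame consisting of $\ell=\partial_y$, $\ell'=\partial_x-\frac f2\partial_y$ and a constant frame of $\mathbb R^{m-2}$. In this frame,

$$\nabla=d-\tfrac12f_z\,dx\otimes\ell\wedge\zeta,\qquad R=\tfrac12F\,(dx\wedge dz)\otimes\ell\wedge\zeta,\qquad \mathrm{Ric}=-\tfrac12\delta F\,dx^2 .$$

Constant spinors annihilated by ℓζ are parallel. This gives $N_m/2$ parallel spinors for type 1, and $3N_m/4$ for type 2.

For type 2 there are further twistor spinors. Let φ be constant with ℓφ = ζφ = 0; such φ form a space of dimension $N_m/4$. Let w be the position vector of $\mathbb R^{m-2}$, and put

$$\psi=(x\ell'+w)\,\varphi .\tag{5}$$

Then dψ(Z) = Zφ, because ℓφ = 0. Also ℓζψ = 0, because ℓζvφ = −2⟨ζ,v⟩ℓφ = 0 for every vector v. Hence $\nabla_Z\psi=Z\varphi$.

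Let 𝒫(h) be the space of pairs (ψ,φ) with ∇φ = 0 and $\nabla_Z\psi=Z\varphi$. We have shown

$$\dim\mathcal P(h)\ge N_m/2\ \text{ for types 0 and 1},\qquad\dim\mathcal P(h)\ge N_m\ \text{ for type 2}.\tag{6}$$

**Lemma 4.** Let m ≥ 4, and let the flat part of h have any signature. Then no nonempty open subset of a model of type 0, 1 or 2 is conformally locally homogeneous.

*Proof.* Let V be a local vector field with $\mathcal L_Vh=2\sigma h$. Let P be the Schouten tensor, and regard W as a (0,4)-tensor. The standard conformal transformation laws give

$$\mathcal L_VW=2\sigma W,\qquad\mathcal L_VP=-\nabla d\sigma,$$

$$(\mathcal L_V\nabla)_uv=d\sigma(u)v+d\sigma(v)u-h(u,v)\operatorname{grad}\sigma .$$

In each case we find a function that is nonconstant on every open set and is annihilated by every such V.

*Type 0.* The kernel of W is the tangent distribution of the flat factor. The flow of V preserves it and its orthogonal complement. So V is locally a sum of vector fields on the two factors, and σ is a function on the Eguchi–Hanson factor. Since P = 0, grad σ is parallel. It therefore lies in ker W, and so vanishes.

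Thus V is homothetic. It annihilates the scale-invariant function $|d\mu|^2/\mu^{5/2}$, where μ = |W|². In the standard radial coordinate s ≥ 1 of the Eguchi–Hanson metric, μ is a positive multiple of $s^{-12}$, and $|ds|^2=1-s^{-4}$. The invariant function is therefore a nonzero multiple of s⁴−1.

For the waves, put α = Vx and β = Vz. It suffices to show that α, β and V log F are functions of (x,z) that are polynomial in z. The identity

$$V\log F=(\alpha+x\beta)e^z+2\beta e^{2z}$$

then forces β = α = 0, so V annihilates x.

*Type 2.* Here P = 0, and W is a nonzero constant multiple of $F(dx\wedge dz)^{\otimes2}$. The flow preserves ker W = ker dx ∩ ker dz, so α and β depend only on (x,z). The transformation law for W becomes

$$V\log F+2(\alpha_x+\beta_z)=2\sigma .$$

Hence σ also depends only on (x,z). The forms dx and dz are parallel and ∇dσ = 0, so σ is affine.

Lie differentiating ∇dx = 0, and using ⟨dσ,dx⟩ = 0, gives ∇dα = dσ⊗dx + dx⊗dσ. The same holds with β and dz in place of α and dx. So α and β are polynomials, and therefore V log F is a polynomial too.

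*Type 1.* Here P is a constant multiple of F dx². The tensor W is a nonzero constant multiple of the Kulkarni–Nomizu product of F dx² with

$$B=dz^2-\frac{\delta}{m-2}\,h_0 .$$

The endomorphism $B^\sharp$ of $\mathbb R^{m-2}$ has two distinct nonzero eigenvalues, with eigenspaces ℝζ and $\zeta^\perp$. Hence ker W = ℝℓ.

For a tangent vector u, the map v ↦ W(v,u)u on $\ell^\perp/\mathbb R\ell$ is conformally invariant. It is a fixed nonzero multiple of $F\,dx(u)^2B^\sharp$. So the flow of V preserves span(ℓ,ζ), and hence span(dx,dz). It also preserves F dx². It follows that

$$\alpha=\alpha(x),\qquad\beta=\beta(x,z),\qquad V\log F=-2\alpha'(x),\qquad\nabla d\sigma=0 .$$

Applying V to ⟨dz,dz⟩ = δ gives $\sigma=\beta_z$. Evaluating ∇dσ = 0 on (ζ,ζ) then gives $\beta_{zzz}=0$, as required. ∎

Take m = n, and use type 0, 1 or 2 according as r = 0, r = 1 or r ≥ 2. The counts above and Lemma 4 prove the sharpness of both parts of Theorem B. They also provide examples for the zero entries in Theorem A.

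### 6.2 Killing spinors with ρ ≥ 1

We exclude the zero entry n = 4, ρ = 1, and normalise 4λ² = ε. Take a model h of dimension n−1 and index ρ−1. Use type 0, 1 or 2 according as ρ = 1, ρ = 2 or ρ ≥ 3. Choose its signature so that the warped product

$$g=-\varepsilon\,dt^2+e^{2t}h$$

has signature (p,q); compare [Ba1, Bo, ACGL]. This metric is conformal to $h-\varepsilon\,(d(e^{-t}))^2$, which is a model with one more flat direction. By Lemma 4, no open subset is locally homogeneous.

In the coordinates $u=se^t$ and $v=\frac\varepsilon2se^{-t}$, the cone metric is $2\,du\,dv+u^2h$. Use the frame $X=\partial_v$, $Y=\partial_u$, $u^{-1}e_i$, where $e_i$ is an orthonormal frame for h. The connection is trivial in the u- and v-directions. For Z tangent to the model it is $\nabla^h_Z+X\wedge Z$, where Z in the last term stands for $u^{-1}Z$.

Identify the spinors of h with the kernel of Y. Then

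$$\hat\nabla_Z(-2\varphi+X\psi)=-2\nabla^h_Z\varphi+X\big(\nabla^h_Z\psi-Z\varphi\big).$$

So 𝒫(h) injects into the space of parallel spinors of the cone, whose spinor bundle has rank $2N_{n-1}$. By (6),

$$k_\lambda+k_{-\lambda}\ge N/2\quad(\rho=1,2),\qquad k_\lambda+k_{-\lambda}\ge N\quad(\rho\ge3).$$

For even n the two summands are equal. For odd n, reversing the orientation interchanges them, so we may assume $k_\lambda\ge k_{-\lambda}$. This attains all bounds with ρ ≥ 1, except two entries with n = 5.

For n = 5 and ρ = 1, the two parallel spinors ψ of the Eguchi–Hanson metric have the same chirality. So do the spinors Xψ, and $k_\lambda=2$.

For n = 5 and ρ = 3, the even operator ℓζ has rank one on the four-dimensional spinor space of h. It therefore vanishes on one half-spin space, say S⁻. Its image is the line in S⁺ spanned by the spinor φ of (5). The spinor ψ of (5) takes values in S⁻. Hence −2φ + Xψ has the same chirality as the two spinors Xψ′ with ψ′ ∈ S⁻ constant. This gives $k_\lambda=3$.

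### 6.3 Killing spinors with ρ = 0

It suffices to treat Riemannian metrics. There exist compact simply connected inhomogeneous Sasaki–Einstein 5-manifolds [GMSW] and 3-Sasakian 7-manifolds [BGM]. With a suitable orientation, they have $(k_{1/2},k_{-1/2})=(1,1)$ and (3,0) respectively [Bä].

These metrics are analytic, so local Killing fields extend globally [No]. A locally homogeneous open subset would give an open orbit of the compact isometry group, and the manifold would be homogeneous. This settles n = 5 and the entry 3 for n = 7.

For n ≥ 6, let C(L) be the cone over one of these 5-manifolds L, with radial coordinate s. The product $C(L)\times\mathbb R^{n-5}$ is the cone over its hypersurface

$$M=\{s^2+|w|^2=1\},$$

where w is the position vector of $\mathbb R^{n-5}$. One quarter of the spinors on this product are parallel. By balance, $k_{1/2}=k_{-1/2}=N/4$.

The function $|\hat R|^2$ on M is a local isometry invariant. It equals $s^{-4}$ times an analytic function on L that is not identically zero. It is therefore nonconstant on every open subset of M. This completes the proof of Theorem C. ∎
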